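\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{pifont}

\newcommand{\qee}{\hspace*{2mm}\hfill \ding{109}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrhd}{\mathrel{\not\! \rhd}}
\newcommand{\tv}[1]{\llbracket #1 \rrbracket}
\newcommand{\gn}[1]{\ulcorner #1 \urcorner}
\newcommand{\cut}{\mathord{\upharpoonright}}
\newcommand{\DD}{\mathbb D}
\newcommand{\Dre}{\mathbb D_{\sf re}}
\newcommand{\Dfin}{\mathbb D_{\sf fin}}
\newcommand{\II}{\mathbb I}
\newcommand{\BB}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\bx}{\mathfrak b}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem} \rm}{\qee\end{rem}}
\newtheorem{ques}[theorem]{Open Question}
\newenvironment{question}{\begin{ques} \rm}{\qee\end{ques}}

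\title[True Arithmetic below essentially undecidable Theories]{There is true Arithmetic below\\ every essentially undecidable Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the interpretability degrees of the recursively enumerable essentially undecidable theories below any given one have a first-order theory that is recursively isomorphic to true arithmetic. So does every non-trivial interval of degrees of recursively enumerable theories, with exactly one exception, and every non-trivial interval of degrees of finitely axiomatised theories.
\end{abstract}

\maketitle

\section{Introduction}
Once we know that a theory can be weakened without losing some property of interest, a further question arises: \emph{what does the ordering of these weakenings look like?} It could be a mere descending chain, or it could be as complicated as its definition permits. We study this question for the property of \emph{essential undecidability} of recursively enumerable (RE) theories and for the ordering of \emph{interpretability}.

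Our starting point is the theorem of Pakhomov, Murwanashyaka and Visser that every essentially undecidable RE theory has another one strictly below it. They prove the same for finitely axiomatised theories. See \cite{pmv}. The theorem was carried over to effectively inseparable theories by Cheng \cite{cheng:ei} and to essentially hereditarily undecidable theories by Visser \cite{viss:ehu}. In \cite{cheng:lim}, Cheng gives general conditions under which the argument works, and he finds an infinite antichain of essentially undecidable theories below the theory {\sf R} of \cite{tmr}. For finitely axiomatised theories, Friedman had shown that the ordering is dense. See \cite{fried}.

Two neighbouring orderings are known to be very complicated. Shavrukov proved that the degrees of interpretability over Peano Arithmetic have a non-arithmetical first-order theory \cite{shav}. Shafer proved that the theory of the Medvedev degrees of $\Pi^0_1$-classes is recursively isomorphic to \emph{true arithmetic}, the theory of $(\omega,+,\times)$ \cite{shaf}. We know of no published proof that the orderings of \cite{pmv} have an undecidable theory.

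We determine their exact complexity, and we do so below every theory and above every smaller one. We write $U\lhd V$, or $V\rhd U$, when $V$ interprets $U$. A \emph{degree} is a class of mutually interpretable theories. Here is the main theorem.

\begin{theorem}\label{main}
Let $V$ be an essentially undecidable RE theory and let $U$ be any RE theory with $U\lhd V$ and $U\nrhd V$. Let $\mathcal C$ be the class of essentially undecidable RE theories $W$ with $U\lhd W\lhd V$.
\begin{enumerate}[i.]
\item The first-order theory of the partially ordered set of degrees of members of $\mathcal C$ is recursively isomorphic to true arithmetic.
\item For every $\Sigma^0_3$-preorder $\preceq$ on $\omega$, there is a recursive sequence $W_0,W_1,\dots$ of members of $\mathcal C$ such that $W_m\lhd W_n$ iff $m\preceq n$.
\end{enumerate}
The theorem remains true if we replace `RE' by `finitely axiomatised' throughout and $\Sigma^0_3$ by $\Sigma^0_1$.
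\end{theorem}

The theorem of \cite{pmv} is the statement that, when $U$ is predicate logic, $\mathcal C$ has more than one degree. Both parts of Theorem~\ref{main} are optimal, since interpretability is $\Sigma^0_3$ for RE theories and $\Sigma^0_1$ for finitely axiomatised ones.

In fact, we can classify \emph{all} intervals, whether or not their members are essentially undecidable. Let $\Dre$ be the set of degrees of RE theories and let $\Dfin$ be the set of degrees of finitely axiomatised theories. An \emph{interval} will always be a set $[u,v]$ with $u<v$. One interval of $\Dre$ obviously has just two elements: the one from predicate logic to the theory {\sf INF} of an infinite set. We call it \emph{the exceptional interval}.

\begin{theorem}\label{intervals}
Every interval of $\Dfin$, and every interval of $\Dre$ other than the exceptional one, has a first-order theory that is recursively isomorphic to true arithmetic.
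\end{theorem}

We will call an interval \emph{rich} if, roughly, the outcomes of computations can be represented by its complemented elements. Richness passes to subintervals, and one translation of arithmetic works for all rich intervals. Thus, Theorem~\ref{intervals} will come down to the following lemma.

\begin{lemma}\label{key}
Every interval of $\Dfin$, and every interval of $\Dre$ other than the exceptional one, has a rich subinterval.
\end{lemma}

Arithmetic enters through a theorem of Nies on lattices of ideals \cite{nies}. The plan of finding such a lattice in an interval by way of the complemented elements is taken from Downey and Nies \cite{dn}, Nies \cite{nies} and Shavrukov \cite{shav}. To carry it out in every interval we need two constructions on theories. One is a form of witness comparison for sequences of degrees. The other hides a model of a theory from a given translation.

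Section~\ref{basic} fixes our conventions. Section~\ref{wico} develops witness comparison, and Section~\ref{richsec} applies it to rich intervals. We prove the three statements above for finitely axiomatised theories in Section~\ref{finsec} and for RE theories in Section~\ref{resec}.

\section{Basic Concepts}\label{basic}
A theory is given by an RE set of axioms in a finite signature. We freely use function symbols and finitely many sorts, as abbreviations for the usual one-sorted relational versions. Sorts are non-empty unless we say otherwise. A theory is \emph{essentially undecidable} if it has no consistent decidable extension in the same language. We admit inconsistent theories.

Our notion of interpretation is the one adopted in \cite{pmv}. Interpretations may be relative, multidimensional and piecewise, they may have parameters, and they need not preserve identity. Definitions can be found in \cite{viss:q}. For a translation $\tau$ of the language of $U$, we write $U^\tau$ for the RE set of sentences which express that the parameter domain of $\tau$ is non-empty and that, for all parameters in it, $\tau$ defines a model of $U$. So, $V\rhd U$ iff $V\vdash U^\tau$ for some $\tau$. If $U$ is finite, so is $U^\tau$. A \emph{digraph} is a structure with one binary relation. We need the following standard facts.

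\begin{enumerate}[{\sf F}1.]
\item Interpretations can be defined \emph{by cases}: if $V+\phi\rhd U$ and $V+\neg\,\phi\rhd U$, then $V\rhd U$.
\item $\Dre$ and $\Dfin$ are distributive lattices. The infimum $U\sqcap V$ has the axioms $P\to\phi$, for $\phi$ in $U$, and $\neg\, P\to\psi$, for $\psi$ in $V$, where $P$ is a new propositional letter. The supremum $U\sqcup V$ is the two-sorted theory of a model of $U$ next to a model of $V$. Distributivity follows by cases on $P$.
\item The least degree consists of the theories with a finite model. All other theories interpret {\sf INF}. The greatest degree consists of the inconsistent theories.
\item From a theory we can effectively find a theory of digraphs of the same degree, which is finitely axiomatised if the given theory is. This is the usual coding of structures by graphs. See \cite[Section 5.5]{hodges}.
\item Essential undecidability is preserved upwards under $\lhd$, and it is preserved by $\sqcap$. See \cite[Section 2]{pmv}.
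\end{enumerate}

Up to the end of Section~\ref{richsec}, we treat the two lattices together and write $\DD$ for either of them. Each comes with \emph{codes} for its elements, an \emph{oracle} $\OO$, and a class of arithmetical sentences that we call \emph{tests}.
\[
\begin{array}{l|l|l|l}
\DD & \text{codes} & \OO & \text{tests}\\ \hline
\Dfin & \text{sentences about digraphs} & \emptyset & \Delta_0\text{-sentences}\\
\Dre & \text{indices of RE theories of digraphs} & \emptyset'' & \Pi^0_2\text{-sentences}
\end{array}
\]
To \emph{compute} a degree is to compute a code for it, without the oracle. Recursive sequences of degrees are understood in the same way. The operations $\sqcap$ and $\sqcup$ are recursive on codes, and the ordering $\leq$ is $\OO$-RE. The truth of tests is decidable in $\OO$. Every $\OO$-RE condition can be written as $\exists n\,\pi_n$, where the test $\pi_n$ is computed from $n$ and the arguments of the condition.

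When we work in an interval $\II=[u,v]$, we write $0$ for $u$ and $1$ for $v$. The \emph{projection} $x\mapsto (x\sqcup u)\sqcap v$ is a recursive lattice homomorphism from $\DD$ onto $\II$, and it is the identity on $\II$.

We say that $\II$ \emph{evaluates tests} if, from a test $\pi$, we can compute elements $\tv\pi$ and $\tv{\neg\,\pi}$ of $\II$ that are $1$ and $0$, respectively, if $\pi$ is true, and $0$ and $1$ if $\pi$ is false.

Let $\{e\}$ be the output, if any, of the $e$-th machine with oracle $\OO$ on empty input. We say that $\II$ is \emph{rich} if, from $e$, we can compute $a_e,\bar a_e\in\II$ such that:
\begin{itemize}
\item $a_e\sqcap\bar a_e=0$ and $a_e\sqcup\bar a_e=1$;
\item if $\{e\}=0$, then $a_e=0$, and if $\{e\}=1$, then $a_e=1$.
\end{itemize}
A rich interval evaluates tests, since $\OO$ decides them. By projection, every subinterval of a rich interval is rich.

Our argument has three parts.
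\begin{enumerate}[I.]
\item One translation reduces true arithmetic to the theory of every rich interval.
\item An interval that evaluates tests has a rich subinterval.
\item Every non-exceptional interval has a subinterval that evaluates tests.
\end{enumerate}
Parts (I) and (II) rest on the construction in the next section, which is easy for $\Dre$ and takes some work for $\Dfin$. Part (III) is trivial for $\Dfin$ and takes some work for $\Dre$.

\section{Witness Comparison}\label{wico}

\subsection{Satisfaction up to a Number}
Given sentences $\phi_n$ and $\psi_n$, we want one sentence that says: for some $c$, possibly non-standard, $\phi_0,\dots,\phi_c$ and $\psi_c$ hold. To get it, we combine the use of a satisfaction predicate, as in Kleene \cite{kleene} and Craig and Vaught \cite{cv}, with a theory of a number, as in \cite{viss:q} and \cite{pmv}.

The finitely axiomatised theory {\sf Num} says that $<$ is a linear ordering with a least element $0$, that every non-maximal element has an immediate successor, and that the ternary relations {\sf A} and {\sf M} satisfy the following clauses, where $y'$ is the successor of $y$, if there is one.
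\begin{itemize}
\item ${\sf A}(x,0,z)$ iff $z=x$, and ${\sf A}(x,y',z)$ iff $z$ is the successor of a $w$ with ${\sf A}(x,y,w)$.
\item ${\sf M}(x,0,z)$ iff $z=0$, and ${\sf M}(x,y',z)$ iff $\exists w\,({\sf M}(x,y,w)\wedge{\sf A}(w,x,z))$.
\end{itemize}
Its finite models are the segments $\{0,\dots,m\}$ with the graphs of addition and multiplication. Its infinite models are end-extensions of $\omega$. Every RE relation has a $\Sigma_1$-definition in this language, which we can find from an index. A $\Sigma_1$-formula that holds of some numbers in a finite model holds of them in every larger model, in particular in $\omega$. If it holds of them in $\omega$, then it does so in all infinite models and in all sufficiently large finite ones.

\begin{lemma}\label{sat}
Let $L$ be a finite relational signature. From any $k$ we can compute a sentence $Y_k$, one of whose sorts carries an $L$-structure, with the following property. If $k$ is an index of a recursive sequence of pairs $(\phi_n,\psi_n)$ of $L$-sentences, then, for all $n$:
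\begin{enumerate}[i.]
\item $(\phi_0\wedge\dots\wedge\phi_n\wedge\psi_n)\rhd Y_k$;
\item $Y_k\vdash\phi_n\vee\psi_0\vee\dots\vee\psi_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $L$-formulas to be built with $\neg$, $\wedge$, $\exists$ and variables $v_0,v_1,\dots$. We assume that $i\leq\gn\theta$ whenever $v_i$ occurs in $\theta$. Choose $\Sigma_1$-formulas that define the following relations in $\omega$.
\begin{itemize}
\item ${\sf At}_P(x,i_1,\dots,i_r)$: $x$ is the formula $Pv_{i_1}\dots v_{i_r}$. Here $P$ is identity or is in $L$.
\item ${\sf Neg}(x,y)$: $x$ is the negation of the formula $y$.
\item ${\sf And}(x,y,z)$: $x$ is the conjunction of the formulas $y$ and $z$.
\item ${\sf Ex}(x,i,y)$: $x$ is the result of prefixing $\exists v_i$ to the formula $y$.
\item $\Phi(n,x)$ and $\Psi(n,x)$: $x$ is the first, respectively the second, component of the output of program $k$ on $n$.
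\end{itemize}
The \emph{$n$-facts} are the $\Phi(j,\gn{\phi_j})$ for $j\leq n$, the statement $\Psi(n,\gn{\psi_n})$, and the instances of ${\sf At}_P$, {\sf Neg}, {\sf And} and {\sf Ex} that describe how the subformulas of $\phi_0,\dots,\phi_n,\psi_n$ are built. Let $b(n)$ be the least $m\geq n$ such that all $n$-facts hold in $\{0,\dots,m\}$. From $k$ we can compute a $\Sigma_1$-definition ${\sf B}(n,m)$ of the graph of the partial recursive function $b$.

The sentence $Y_k$ has three sorts: objects, which carry the $L$-structure, numbers, and assignments. There is a number constant $c$, a function that sends an assignment $a$ and a number $i$ to an object $a(i)$, and a relation ${\sf Sat}(x,a)$ between numbers and assignments. We write $a=_i a'$ for: $a(j)=a'(j)$ for all $j\neq i$. The axioms are the universal closures of the following.
\begin{enumerate}[{\sf Y}1.]
\item {\sf Num} holds on the numbers, and $\exists m\,{\sf B}(c,m)$.
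\item For every object $o$, there is an $a'=_i a$ with $a'(i)=o$.
\item ${\sf At}_P(x,i_1,\dots,i_r)\to({\sf Sat}(x,a)\leftrightarrow P\,a(i_1)\dots a(i_r))$.
\item ${\sf Neg}(x,y)\to({\sf Sat}(x,a)\leftrightarrow\neg\,{\sf Sat}(y,a))$.
\item ${\sf And}(x,y,z)\to({\sf Sat}(x,a)\leftrightarrow{\sf Sat}(y,a)\wedge{\sf Sat}(z,a))$.
\item ${\sf Ex}(x,i,y)\to({\sf Sat}(x,a)\leftrightarrow\exists a'\,(a'=_i a\wedge{\sf Sat}(y,a')))$.
\item $((j\leq c\wedge\Phi(j,x))\vee\Psi(c,x))\to{\sf Sat}(x,a)$.
\end{enumerate}

We prove (i). Take $m\geq n$ so large that $\exists y\,{\sf B}(n,y)$ holds in $\{0,\dots,m\}$. In a model $\MM$ of $\phi_0\wedge\dots\wedge\phi_n\wedge\psi_n$, let the objects be those of $\MM$, let the numbers be $0,\dots,m$, let $c$ be $n$, and let the assignments be the $(m+1)$-tuples of objects. Let ${\sf Sat}(x,a)$ hold iff $x$ is the number of a formula that is true in $\MM$ under $v_i\mapsto a(i)$. Only finitely many formulas are involved, so this is given by a translation that does not depend on $\MM$. The axioms {\sf Y}1 and {\sf Y}2 clearly hold. The others hold because $\Sigma_1$-statements that are true in $\{0,\dots,m\}$ are true in $\omega$.

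We prove (ii). Take a model of $Y_k$ with $L$-part $\MM$. If it has infinitely many numbers, then the $n$-facts hold in it for all $n$. If it has finitely many, then $b(c)$ is one of them, by {\sf Y}1, so the $c$-facts hold in it. Whenever the $n$-facts hold, induction on the subformulas $\theta$ of $\phi_0,\dots,\phi_n,\psi_n$, using {\sf Y}2--{\sf Y}6, shows that ${\sf Sat}(\gn\theta,a)$ holds iff $\theta$ is true in $\MM$ under $v_i\mapsto a(i)$. Now apply {\sf Y}7. If $c$ is standard, then $\MM$ satisfies $\phi_0,\dots,\phi_c$ and $\psi_c$. Otherwise, $\MM$ satisfies every $\phi_n$. In both cases, it satisfies all the disjunctions in (ii).
\end{proof}

\subsection{Comparing Sequences of Degrees}\label{slots}
We need a way to store many digraphs in one structure. Take a unary predicate {\sf Z} and binary predicates {\sf S} and {\sf E}. Put ${\sf D}_0(x):={\sf Z}(x)$ and ${\sf D}_{n+1}(x):=\exists y\,({\sf D}_n(y)\wedge{\sf S}(y,x))$. For a sentence $\phi$ about digraphs, $\phi^{[n]}$ says that ${\sf D}_n$ is non-empty and that the digraph $({\sf D}_n,{\sf E})$ satisfies $\phi$. For a theory $X$, we let $X^{[n]}$ consist of $\top^{[n]}$ and the $\phi^{[n]}$ with $\phi$ in $X$. Given digraphs $G_0,\dots,G_r$, we can uniformly interpret a structure in which $({\sf D}_i,{\sf E})$ is $G_i$, for $i\leq r$. We take their disjoint union, with ${\sf Z}:=G_0$ and ${\sf S}:=\bigcup_{i<r}G_i\times G_{i+1}$.

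A \emph{counter} is an extra sort without structure. The sentence ${\sf N}_n$ says that the counter has more than $n$ elements, and ${\sf C}_n$ is ${\sf N}_n\wedge\neg\,{\sf N}_{n+1}$.

\begin{theorem}\label{compare}
Let $\II$ be an interval of $\DD$. From any $k$ we can compute an element $y$ of $\II$ such that, if $k$ is an index of a recursive sequence of pairs $(x_n,s_n)$ of elements of $\II$, then, for all $n$,
\[ x_n\sqcap s_0\sqcap\dots\sqcap s_{n-1}\;\leq\; y\;\leq\; x_0\sqcup\dots\sqcup x_n\sqcup s_n. \tag{$\ast$} \]
\end{theorem}

\begin{proof}
It suffices to find $y$ in $\DD$, since we can then project it to $\II$. Let $X_n$ and $S_n$ be the theories of digraphs that code $x_n$ and $s_n$.

For $\Dfin$, we apply Lemma~\ref{sat} to $\phi_n:=X_n^{[2n]}$ and $\psi_n:=S_n^{[2n+1]}$, and we let $y$ be the degree of the resulting sentence. The first inequality follows by cases from (ii). The second follows from (i), since $X_0\sqcup\dots\sqcup X_n\sqcup S_n$ interprets $\phi_0\wedge\dots\wedge\phi_n\wedge\psi_n$. Here we use one-point digraphs for the places on which no demand is made.

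For $\Dre$, we add a counter, and we let $y$ be the degree of the theory with the axioms
\[ {\sf N}_n\to\phi,\ \text{ for $\phi$ in }X_n^{[2n]},\qquad\qquad {\sf C}_n\to\psi,\ \text{ for $\psi$ in }S_n^{[2n+1]}. \]
The first inequality follows by the cases ${\sf C}_0,\dots,{\sf C}_{n-1},{\sf N}_n$. For the second, we store the digraphs as before and give the counter $n+1$ elements.
\end{proof}

We call $y$ the \emph{comparison} of the sequence $(x_n,s_n)$. If all $x_n$ and $s_n$ are $0$ or $1$, it behaves like the Rosser-style statement that some $x_n$ is $1$ before some $s_n$ is $0$.

\begin{remark}\label{self}
The code of $y$ is a total recursive function of $k$. So, by the Recursion Theorem, we may use this code in the definition of the sequence $(x_n,s_n)$. We may likewise define two comparisons that refer to both their codes. For this, we apply the Recursion Theorem to a function that lists the two sequences together.
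\end{remark}

\section{Rich Intervals}\label{richsec}

\subsection{A Result by Nies}
An \emph{$\OO$-RE boolean algebra} $\BB$ is a quotient of the free boolean algebra on countably many generators by a proper $\OO$-RE ideal. Its elements are named by boolean terms. We write $\mathcal I(\BB)$ for the set of those ideals of $\BB$ whose set of names is $\OO$-RE, ordered by inclusion. The algebra is \emph{effectively dense} if there is an $\OO$-recursive function $F$ on terms such that, in $\BB$, we always have $F(t)\leq t$, and $0<F(t)<t$ when $t\neq 0$.

Two disjoint $\OO$-RE sets are \emph{effectively inseparable} if there is a total $\OO$-recursive function that, given $\OO$-RE indices of disjoint supersets of them, yields a number outside both supersets. We call $\BB$ \emph{effectively inseparable} if the names of $0$ and the names of $1$ form such a pair.

\begin{theorem}[Pour-El and Kripke]\label{pk}
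Any two effectively inseparable $\OO$-RE boolean algebras are isomorphic via an $\OO$-recursive map on terms.
\end{theorem}

\begin{theorem}[Nies]\label{niesthm}
If $\BB$ is an effectively dense $\OO$-RE boolean algebra, then true arithmetic is many-one reducible to the first-order theory of $\mathcal I(\BB)$.
\end{theorem}

For the first result, see \cite{pk} and, for its algebraic form, \cite{ms}. The second is the main theorem of \cite{nies}. For $\Dre$, we use them relativised to $\emptyset''$, that is, for $\Sigma^0_3$ boolean algebras. This is also the form of Theorem~\ref{niesthm} behind the application in \cite{nies} to intervals of the lattice of RE sets.

An effectively inseparable algebra is effectively dense. Indeed, given $t$, apply the witnessing function to $\{t'\mid t\sqcap t'=0\}$ and $\{t'\mid t\leq t'\}$, and let $F(t)$ be the meet of $t$ and the result. Thus, all effectively inseparable $\OO$-RE algebras have the same lattice $\mathcal I(\BB)$, up to isomorphism, and true arithmetic reduces to its theory.

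\subsection{Arithmetic in a rich Interval}
We now carry out part (I).

\begin{theorem}\label{arith}
There is a recursive map $\theta\mapsto\theta^\circ$, from arithmetical sentences to sentences about partial orderings, such that, for every rich interval $\II$ of $\DD$, the sentence $\theta$ is true iff $\II\models\theta^\circ$.
\end{theorem}

\begin{proof}
Let $\II$ be rich. By distributivity, its complemented elements form a boolean algebra $\BB$.

We first name the elements of $\BB$. Let $z_i$ be the projection to $\II$ of the degree with code $i$. Write the condition that $z_i$ and $z_j$ are complements as $\exists m\,\kappa_{m,i,j}$, where the $\kappa_{m,i,j}$ are tests. The pairs
\[ (\,z_i\sqcap\tv{\kappa_{m,i,j}},\ z_j\sqcup\tv{\neg\,\kappa_{m,i,j}}\,) \]
form a recursive list of precisely the pairs of complements in $\II$. We let the $n$-th generator name the first member of the $n$-th pair. From a boolean term $t$ we can then compute its value $[t]$, by driving negations inwards. Since $\leq$ is $\OO$-RE, this presents $\BB$ as an $\OO$-RE boolean algebra.

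With the oracle we can search, given $e$, for a term whose value is $a_e$. This maps the effectively inseparable sets $\{e\mid\{e\}=0\}$ and $\{e\mid\{e\}=1\}$ into the names of $0$ and of $1$, respectively. So $\BB$ is effectively inseparable.

For $y$ in $\II$, the set $J_y:=\{x\in\BB\mid x\leq y\}$ belongs to $\mathcal I(\BB)$. We claim that every $J$ in $\mathcal I(\BB)$ has this form. Write $[t]\in J$ as $\exists m\,\alpha_{m,t}$. We define $y$ by self-reference, as in Remark~\ref{self}. Write $[t]\leq y$ as $\exists m\,\pi_{m,t}$, let $n$ run through the pairs $\langle m,t\rangle$, and let $y$ be the comparison of
\[ x_n:=[t]\sqcap\tv{\alpha_{m,t}},\qquad s_n:=[\neg\, t]\sqcup\tv{\neg\,\pi_{m,t}}. \]
The $x_n$ are precisely the elements of $J$. Each $s_n$ is either $1$ or the complement of an element below $y$, so $s_n\sqcup y=1$. By distributivity and $(\ast)$, we find:
\[ x_n=x_n\sqcap(s_0\sqcup y)\sqcap\dots\sqcap(s_{n-1}\sqcup y)\leq(x_n\sqcap s_0\sqcap\dots\sqcap s_{n-1})\sqcup y=y. \]
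Hence $J\subseteq J_y$. Conversely, suppose $[t]\leq y$. Choose $n=\langle m,t\rangle$ with $\pi_{m,t}$ true. Then $(\ast)$ gives $[t]\leq x_0\sqcup\dots\sqcup x_n\sqcup[\neg\, t]$. So $[t]\leq x_0\sqcup\dots\sqcup x_n$, and $[t]$ is in $J$. This proves the claim.

The relation $J_y\subseteq J_{y'}$ is expressed by a fixed first-order formula: every complemented element below $y$ is below $y'$. So one parameter-free translation interprets $\mathcal I(\BB)$ in $\II$, for every rich $\II$. By Theorem~\ref{pk}, the theory of $\mathcal I(\BB)$ does not depend on $\II$. We compose our translation with the reduction of Theorem~\ref{niesthm}.
\end{proof}

\subsection{Preorders in a rich Interval}
The next theorem is a version of a result of Montagna and Sorbi \cite{ms}, which was lifted to the arithmetical hierarchy in \cite{imnn}. For $\Dfin$, it also follows from the work of Andrews and Sorbi \cite{as}. We give a proof, since we want the sequence to be recursive and not just $\OO$-recursive.

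\begin{theorem}\label{preorder}
Let $\II$ be rich and let $\preceq$ be an $\OO$-RE preorder on $\omega$. There is a recursive sequence $c_0,c_1,\dots$ in $\II$ such that $c_m\leq c_n$ iff $m\preceq n$.
\end{theorem}

\begin{proof}
Call a binary string $\eps$ \emph{bad} if $\eps(m)=1$ and $\eps(n)=0$, for some $m\preceq n$, and \emph{good} otherwise. A good string $\eps$ of length $n$ has a good extension by one digit: we append $1$ iff $\eps(m)=1$ for some $m<n$ with $m\preceq n$.

Using the Recursion Theorem, we define a partial $\OO$-recursive function $\chi$ from strings to $\{0,1\}$. From its index and a string $\eps$, we compute an $e$ with $\{e\}\simeq\chi(\eps)$. Starting with $d_\emptyset:=1$, we put $d_{\eps1}:=d_\eps\sqcap a_e$ and $d_{\eps0}:=d_\eps\sqcap\bar a_e$. The $d_\eps$ with $\eps$ of a fixed length are pairwise disjoint and have supremum $1$.

To define $\chi$, we use the oracle to enumerate the bad strings and the strings $\eps$ with $d_\eps=0$. Say that $\eps$ is \emph{blocked} if, for some $k<|\eps|$, we have already set $\chi(\eps\cut k):=1-\eps(k)$. We follow two rules.
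\begin{enumerate}[1.]
\item If we find a bad string $\eta i$ and $\chi(\eta)$ is still undefined, we set $\chi(\eta):=1-i$.
\item If we find that $d_\eps=0$ and $\eps$ is not blocked, we set $\chi(\eps\cut k):=\eps(k)$, for all $k<|\eps|$.
\end{enumerate}
The second rule is never applied, for it would make $d_\eps=1$. So, if $d_\eps=0$, then $\eps$ is blocked through the first rule and is therefore bad. Conversely, let $\eps$ be bad and let $\eta i$ be its shortest bad initial segment. The other one-digit extension of $\eta$ is good, so $\chi(\eta)=1-i$, and $d_\eps=0$.

Let $c_n$ be the supremum of the $d_\eps$ with $|\eps|=n+1$ and $\eps(n)=1$. For any $l>m,n$, we have $c_m\leq c_n$ iff all strings $\eps$ of length $l$ with $\eps(m)=1$ and $\eps(n)=0$ are bad. This holds if $m\preceq n$. It fails otherwise, as the characteristic function of $\{k<l\mid m\preceq k\}$ shows.
\end{proof}

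\subsection{Finding rich Intervals}
We turn to part (II). We first represent computations without asking for complements.

\begin{lemma}\label{outcome}
Suppose $\II$ evaluates tests. From $e$ we can compute $g_e\in\II$ such that $g_e=0$ if $\{e\}=0$, and $g_e=1$ if $\{e\}=1$.
\end{lemma}

\begin{proof}
Write $\{e\}=0$ as $\exists n\,\alpha_n$ and $\{e\}=1$ as $\exists n\,\beta_n$. Let $g_e$ be the comparison of $x_n:=\tv{\beta_n}$ and $s_n:=\tv{\neg\,\alpha_n}$. If $\{e\}=0$, then all $x_n$ are $0$ and some $s_n$ is $0$. If $\{e\}=1$, then all $s_n$ are $1$ and some $x_n$ is $1$. In both cases, $(\ast)$ gives the result.
\end{proof}

\begin{theorem}\label{findrich}
Every interval that evaluates tests has a rich subinterval.
\end{theorem}

\begin{proof}
Using the Recursion Theorem, we define a partial $\OO$-recursive function $\chi$ from $\omega$ to $\{0,1\}$. From its index and $e$, we compute $e'$ and $e''$ with $\{e'\}\simeq\chi(e)$ and $\{e''\}\simeq 1-\chi(e)$. We put $p_e:=g_{e'}\sqcap g_{e''}$ and $q_e:=g_{e'}\sqcup g_{e''}$. Consider the $\OO$-RE statement:
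\[ \exists n\;\; q_0\sqcap\dots\sqcap q_n\leq p_0\sqcup\dots\sqcup p_n. \tag{$\dagger$} \]
To find $\chi(e)$, we run the $e$-th machine and, in parallel, search for a verification of $(\dagger)$. If the machine first outputs $0$ or $1$, then this is $\chi(e)$. If $(\dagger)$ is verified first, then $\chi(e):=0$.

If $(\dagger)$ were true, $\chi$ would be total. Then all $p_e$ would be $0$ and all $q_e$ would be $1$, contradicting $(\dagger)$. So $(\dagger)$ is false, and $\chi(e)=\{e\}$ whenever $\{e\}$ is $0$ or $1$.

Next, we define two elements $w$ and $r$ by self-reference. Write $r\leq w$ as $\exists n\,\pi_n$. Let $w$ be the comparison of $(p_n,\tv{\neg\,\pi_n})$ and let $r$ be the comparison of $(\tv{\pi_n},q_n)$. If some $\pi_n$ were true, $(\ast)$ would give
\[ q_0\sqcap\dots\sqcap q_n\leq r\leq w\leq p_0\sqcup\dots\sqcup p_n, \]
which is impossible. So all $\pi_n$ are false. This means that $r\not\leq w$. By $(\ast)$, it also gives $p_n\leq w$ and $r\leq q_n$, for all $n$.

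The projection to $[w,w\sqcup r]$ sends $0$ and every $p_e$ to $w$, and it sends $1$ and every $q_e$ to $w\sqcup r$. Hence, the projections of $g_{e'}$ and $g_{e''}$ can serve as $a_e$ and $\bar a_e$ for this interval.
\end{proof}

We can now reduce Theorem~\ref{intervals} to Lemma~\ref{key}. A set of degrees is \emph{convex} if it includes $[u,v]$ whenever it contains $u<v$.

\begin{theorem}\label{convex}
Suppose Lemma~\ref{key} holds for $\DD$. Let $\mathbb K\subseteq\DD$ be a convex set that includes a non-exceptional interval and has an arithmetical set of codes. Then the first-order theory of $\mathbb K$ is recursively isomorphic to true arithmetic. Moreover, every $\OO$-RE preorder on $\omega$ is realised by a recursive sequence in $\mathbb K$.
\end{theorem}

\begin{proof}
By Lemma~\ref{key}, $\mathbb K$ includes a rich interval $\II$. So the last claim follows from Theorem~\ref{preorder}. For an arithmetical sentence $\theta$, let $\theta^\star$ be the first-order sentence:
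\begin{quote}
there are $z<x<y$ such that every subinterval of $[x,y]$ satisfies $\theta^\circ$.
\end{quote}
Suppose $\theta$ is true. By Theorem~\ref{preorder}, there are $z<x<y$ in $\II$. All subintervals of $[x,y]$ are rich, so $\mathbb K\models\theta^\star$. Conversely, suppose $z<x<y$ witness $\theta^\star$ in $\mathbb K$. Since $x$ is not the least degree, $[x,y]$ is not exceptional. So it has a rich subinterval. This subinterval satisfies $\theta^\circ$, and hence $\theta$ is true.

Thus, true arithmetic is many-one reducible to the theory of $\mathbb K$. There is a reduction in the other direction, since $\mathbb K$ and its ordering are arithmetical. Padding makes both reductions injective, and Myhill's Isomorphism Theorem applies.
\end{proof}

\section{Finitely axiomatised Theories}\label{finsec}
For $\Dfin$, the work is now essentially done.

\begin{proof}[Proof of Lemma~\ref{key} and Theorem~\ref{intervals} for $\Dfin$]
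The truth of $\Delta_0$-sentences is decidable, so every interval evaluates tests. Theorem~\ref{findrich} gives the lemma, and Theorem~\ref{convex} then gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for finitely axiomatised theories]
The degrees of the members of $\mathcal C$ form a convex set, by {\sf F}5, and their codes form an arithmetical set. By Theorem~\ref{convex}, we only need a $W$ in $\mathcal C$ with $W\nrhd V$.

For this we follow \cite[Section 3]{pmv}. From a $\Sigma^0_1$-sentence $\sigma$ one can compute a finitely axiomatised theory $[\sigma]$ that has a finite model if $\sigma$ is true and that extends {\sf R} if $\sigma$ is false. The set of $\sigma$ with $U\sqcup[\sigma]\rhd V$ is RE, and it contains no true $\sigma$. The false $\sigma$ do not form an RE set, so $U\sqcup[\sigma]\nrhd V$ for some false $\sigma$. We take $W:=V\sqcap(U\sqcup[\sigma])$. This theory is essentially undecidable by {\sf F}5.
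\end{proof}

\begin{remark}\label{trakh}
Apply Lemma~\ref{outcome} to the whole of $\Dfin$. In view of {\sf F}3, we recover the effective form of Trakhtenbrot's Theorem: the sentences about digraphs that have a finite model are effectively inseparable from the inconsistent ones.
\end{remark}

\section{Recursively Enumerable Theories}\label{resec}
It remains to carry out part (III) for $\Dre$. The difficulty lies in $\tv{\neg\,\pi}$. Evidence for a $\Pi^0_2$-sentence $\pi$ can only lead us to add axioms, and yet we need a theory that is weak when $\pi$ is true and strong when $\pi$ is false.

\subsection{Lowering the upper Endpoint}
Suppose $U\lhd V$. We say that $V$ is \emph{finite over} $U$ if there is a finitely axiomatised $A\lhd V$ with $U\sqcup A\rhd V$. This depends only on the degrees of $U$ and $V$. If $V$ is not finite over $U$, then $V$ is consistent and $U\nrhd V$.

\begin{lemma}\label{lower}
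Suppose $U\lhd V$ and $U\nrhd V$. There is a $V'$ with $U\lhd V'\lhd V$ that is not finite over $U$. If $V$ is essentially undecidable, we can take $V'$ to be so too.
\end{lemma}

\begin{proof}
If $V$ is not finite over $U$, we take $V':=V$. Otherwise, let $A$ be as in the definition. Then $U\nrhd A$. We compute theories $U_n$ with $U_n\nrhd A$, and sentences $F_n$ about digraphs.

Let $U_0:=U\sqcup{\sf R}$. Every finite part of {\sf R} has a finite model. See \cite{viss:r}. So $U_0\nrhd A$, by compactness. Given $U_n$, consider the sets of sentences
\[ \{F\mid U_n\rhd A\sqcap F\}\qquad\text{and}\qquad\{F\mid U_n\sqcup F\rhd A\}. \]
They are RE, uniformly in an index of $U_n$, since the interpreted theories are finitely axiomatised. The first contains all sentences with a finite model, and the second contains all inconsistent ones. They are disjoint: for $F$ in both, we would have $A\lhd A\sqcap(U_n\sqcup F)\lhd U_n\sqcup(A\sqcap F)\lhd U_n$. By Remark~\ref{trakh}, we can compute an $F_n$ outside both sets. We put $U_{n+1}:=U_n\sqcup F_n$.

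Let $Z:=\{F_n^{[n]}\mid n\in\omega\}$, in the notation of Subsection~\ref{slots}. Then $Z$ interprets every $F_n$, and every finite part of $U_0\sqcup Z$ is interpretable in some $U_n$. We define $V':=V\sqcap(U_0\sqcup Z)$. Clearly, $U\lhd V'\lhd V$. As $U_0\rhd{\sf R}$, the last claim of the lemma follows from {\sf F}5.

Suppose $U\sqcup C\rhd V'$, where $C\lhd V'$ is finitely axiomatised. By compactness, $C\lhd U_n$ for some $n$. Hence $U_n\rhd V'\rhd A\sqcap F_n$, against the choice of $F_n$.
\end{proof}

\subsection{Hiding a Model}
Given $V$ and a translation $\tau$, we will compute a theory that interprets $V$, but not by means of $\tau$. As in Janiczak \cite{jani} and in \cite{pmv}, we store information in the sizes of equivalence classes, where short sentences cannot read it. The additional ingredient is a translation that lowers all these sizes by one.

A \emph{box} has a sort of vertices and a possibly empty sort of arrows. A ternary relation assigns to each arrow one source and one target. There is an equivalence relation on arrows, and equivalent arrows have the same source and the same target. For a box $\bx$, the digraph $|\bx|$ has the same vertices, with an edge from $p$ to $q$ iff there is an arrow from $p$ to $q$. A digraph is \emph{full} if every ordered pair of vertices, equal or not, is an edge.

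The \emph{derivative} $\bx'$ of $\bx$ has the same vertices as $\bx$. Its arrows are the pairs $(x,y)$ of distinct equivalent arrows of $\bx$, with the source and the target of $x$. Two such pairs are equivalent iff they have the same first component. Thus, a class of finite size $n>1$ gives rise to classes of size $n-1$, a class of size $1$ disappears, and an infinite class gives rise to infinite classes. Both $|\bx|$ and $\bx'$ are given by parameter-free translations.

Let $L$ be a finite signature and let $L^+$ be the signature of pairs $(\MM,\bx)$, where $\MM$ is an $L$-structure and $\bx$ is a box on separate sorts. Let $V$ be a theory of digraphs and let $\tau$ translate its language into $L^+$. We define $V\langle\tau\rangle$ to be the $L^+$-theory which says that $\bx$ is a box and that:
\begin{itemize}
\item if $|\bx|$ is not full, then $|\bx|\models V$;
\item if $|\bx|$ is full, then $(\MM,\bx')\models V^\tau$.
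\end{itemize}
This theory is RE, uniformly in $\tau$. By cases, $V\langle\tau\rangle\rhd V$.

\begin{theorem}\label{hide}
Suppose $V$ is consistent and $T$ is an $L$-theory without finite models such that $T\nrhd V$. Then $T+V\langle\tau\rangle\nvdash V^\tau$.
\end{theorem}

\begin{proof}
The theory $T$ interprets the theory of any finite digraph and the complete theory of the infinite full digraphs. So $V$ has no finite model and no full model. Fix a countably infinite model $G$ of $V$.

For $n\leq\omega$, let $\bx_n$ be the following box on the vertices of $G$. If $(p,q)$ is an edge of $G$, there are countably infinitely many arrows from $p$ to $q$. Otherwise, there are precisely $n$. Arrows are equivalent iff they have the same source and the same target. For finite $n$, write $\bx_n^{(k)}$ for the $k$-th derivative of $\bx_n$. Then $|\bx_n^{(k)}|$ is full for $k<n$, and $|\bx_n^{(n)}|=G$.

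Assume that $T+V\langle\tau\rangle\vdash V^\tau$. Let $\MM$ be any countable model of $T$ and let $n$ be finite. The pair $(\MM,\bx_n^{(n)})$ satisfies $V\langle\tau\rangle$ by the first clause, so it satisfies $V^\tau$. If $k<n$ and $(\MM,\bx_n^{(k+1)})$ satisfies $V^\tau$, then $(\MM,\bx_n^{(k)})$ satisfies $V\langle\tau\rangle$ by the second clause, so it satisfies $V^\tau$ as well. By downward induction, $(\MM,\bx_n)\models V^\tau$.

The structures $(\MM,\bx_n)$ and $(\MM,\bx_\omega)$ agree on sentences of quantifier rank at most $n$. Indeed, in the Ehrenfeucht--Fra\"iss\'e game of length $n$, the second player copies the moves in $\MM$ and on the vertices. She answers an arrow by an arrow with the same source and target, respecting equalities with earlier moves. This is possible, as there are always at least $n$ such arrows. Since $n$ was arbitrary, $(\MM,\bx_\omega)\models V^\tau$.

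Finally, one fixed translation defines a copy of $(\MM,\bx_\omega)$ in every countable model $\MM$ of $T$. The vertices are the elements of $\MM$, and the arrows from $p$ to $q$ are the triples $(p,q,r)$ of elements of $\MM$. We compose this translation with $\tau$. By the L\"owenheim--Skolem Theorem and the Completeness Theorem, the result is an interpretation of $V$ in $T$, contrary to our hypothesis.
\end{proof}

\subsection{Evaluating Tests}
We next raise the lower endpoint, by an amount that suffices to make a whole family of theories weak.

\begin{theorem}\label{tests}
Suppose $U$ has no finite models, $U\lhd V$, and $V$ is not finite over $U$. There is a $W$ with $U\lhd W\lhd V$ and $W\nrhd V$ such that the interval from $W$ to $V$ evaluates tests. If $V$ is essentially undecidable, so is $W$.
\end{theorem}

\begin{proof}
We may assume that $V$ is a theory of digraphs. It is consistent and has no finite models. Let $\upsilon_0,\upsilon_1,\dots$ be a recursive list of its axioms. For $k\leq\omega$, let $V\cut k:=\{\upsilon_j\mid j<k\}$.

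Let $L$ be the signature with three separate parts: a structure for the language of $U$, a digraph, and a counter. Let $\tau_0,\tau_1,\dots$ be a recursive list of the translations of the language of $V$ into $L^+$. Call $f\colon\omega\to\omega+1$ \emph{admissible} if it is non-decreasing and the relation $j<f(i)$ is RE. For admissible $f$, the RE theory $Y(f)$ in the signature $L^+$ has the following axioms:
\begin{itemize}
\item the axioms of $U$, on the first part;
\item ${\sf N}_i\to\upsilon_j$, for $j<f(i)$, where $\upsilon_j$ speaks about the second part;
\item ${\sf C}_i\to\phi$, for $\phi$ in $V\langle\tau_i\rangle$.
\end{itemize}
We establish five properties of these theories.

\begin{enumerate}[a.]
\item \emph{$U\lhd Y(f)\lhd V$.}

The first claim is clear. For the second, work in a model of $V$. We take an interpreted model of $U$ as the first part, the model itself as the second part, its domain as the counter, and a one-point box. The counter is infinite, so all ${\sf C}_i$ are false.

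\item \emph{$Y(f)+\neg\,{\sf N}_i\rhd V$ and $Y(f)\rhd V\cut f(i)$, for all $i$.}

The first claim follows by the cases ${\sf C}_0,\dots,{\sf C}_{i-1}$, since every $V\langle\tau_j\rangle$ interprets $V$. The second then follows by cases on ${\sf N}_i$.

\item \emph{If $f$ and $g$ are admissible and $f(i)\leq g(i)$ for all $i\geq m$, then $Y(g)\rhd Y(f)$.}

For $i<m$ we have $f(i)\leq g(m)$. So $Y(g)+{\sf N}_m$ proves all axioms of $Y(f)$. By (b) and (a), we also have $Y(g)+\neg\,{\sf N}_m\rhd V\rhd Y(f)$.

\item \emph{If all values of $f$ are finite, then $Y(f)\nrhd V$.}

Suppose $Y(f)\vdash V^{\tau_i}$. Let $T$ be the $L$-theory with $U$ on the first part, $V\cut f(i)$ on the second part, and the axiom ${\sf C}_i$. It has no finite models. It is interpretable in $U\sqcup V\cut f(i)$, and $V$ is not finite over $U$, so $T\nrhd V$. Since $f$ is non-decreasing, $T+V\langle\tau_i\rangle$ proves all axioms of $Y(f)$. Hence it proves $V^{\tau_i}$. This contradicts Theorem~\ref{hide}.

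\item \emph{If $f$ is unbounded and $V$ is essentially undecidable, then so is $Y(f)$.}

Let $T$ be a consistent decidable extension of $Y(f)$. If $T$ proves every ${\sf N}_i$, then it proves $V$ on the second part. If not, some $T+\neg\,{\sf N}_i$ is consistent and decidable, and it interprets $V$ by (b). Both cases contradict {\sf F}5.
\end{enumerate}

Let $h(i)$ be the maximum of $i$ and the outputs of those programs $e\leq i$ that halt on inputs $j\leq i$. No oracle is used here. The function $h$ is admissible and unbounded, its values are finite, and it eventually majorises every total recursive function. We put $W:=Y(h)$. By (a), (d) and (e), it only remains to evaluate tests.

Let $\pi$ be $\forall x\,\exists y\,\delta(x,y)$, where $\delta$ is $\Delta_0$. Let $\ell$ be the least $x$ for which there is no $y$ with $\delta(x,y)$. Let $t(i)$ be the least $k$ with $\forall x<i\;\exists y<k\;\delta(x,y)$. In both definitions we take $\omega$ if there is no such number. The function $t$ is admissible, and from $\pi$ we can compute indices of the RE theories
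\[ \tv\pi:=W\sqcup V\cut\ell\qquad\text{and}\qquad\tv{\neg\,\pi}:=W\sqcup Y(t). \]
Both lie between $W$ and $V$.

Suppose $\pi$ is true. Then $\ell=\omega$, so $\tv\pi$ has the degree of $V$. Moreover, $t$ is a total recursive function into $\omega$. So $W\rhd Y(t)$, by (c), and $\tv{\neg\,\pi}$ has the degree of $W$.

Suppose $\pi$ is false. Then $\ell$ is finite. So $W\rhd V\cut\ell$, by (b), and $\tv\pi$ has the degree of $W$. Moreover, $t(\ell+1)=\omega$. So $Y(t)\rhd V$, by (b), and $\tv{\neg\,\pi}$ has the degree of $V$.
\end{proof}

\subsection{The Proof of Theorem~\ref{main}}
We put the pieces together.

\begin{proof}[Proof of Lemma~\ref{key} and Theorem~\ref{intervals} for $\Dre$]
Consider a non-exceptional interval. If it starts at the least degree, then, by {\sf F}3, it has a subinterval that starts at the degree of {\sf INF}. So we may assume that its lower endpoint has no finite models. Lemma~\ref{lower} and Theorem~\ref{tests} give a subinterval that evaluates tests. By Theorem~\ref{findrich}, this has a rich subinterval. Thus Lemma~\ref{key} holds, and Theorem~\ref{intervals} follows by Theorem~\ref{convex}.
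\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for RE theories]
The degrees of the members of $\mathcal C$ form a convex set with an arithmetical set of codes. Let $U'$ be {\sf INF} if $U$ has a finite model, and let it be $U$ otherwise. Since $V$ is essentially undecidable, it has no finite models, and the decidable theory {\sf INF} does not interpret it. So $U\lhd U'\lhd V$ and $U'\nrhd V$.

By Lemma~\ref{lower} and Theorem~\ref{tests}, there are essentially undecidable theories $W$ and $V'$ with $U'\lhd W\lhd V'\lhd V$ and $W\nrhd V'$. The interval from $W$ to $V'$ is not exceptional, and it consists of degrees of members of $\mathcal C$. The $\emptyset''$-RE preorders are precisely the $\Sigma^0_3$-preorders, so Theorem~\ref{convex} gives both (i) and (ii).
\end{proof}

None of our constructions introduces parameters or changes identity. Hence, the results persist if we forbid either or both of these features. We do rely on pieces and on higher dimensions, whereas the bare non-existence of minimal theories is proved in \cite{pmv} also for the narrower notions.

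\begin{question}
Does Theorem~\ref{main} hold for one-dimensional interpretations without pieces?
\end{question}

\end{document}
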